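\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
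\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sd}{sd}

\title{A Brauer--Fowler theorem for 3-Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galois conjugation carries a 3-Hilbert space to a 3-vector space which need not be unitary, and whose dimension can be much smaller.
We bound this loss in terms of the Turaev--Viro invariant of $\RP^3$, and we deduce that a 3-Hilbert space for which this invariant is bounded away from zero has weakly integral Drinfeld center up to bounded index.
In odd dimension we prove $Z(\RP^3)^5\leq Z(S^3)$.
We also prove that the global dimensions of odd-dimensional spherical fusion categories with quadratic dimension field form a discrete set, which is a special case of a question of Etingof, Nikshych, and Ostrik.
\end{abstract}

\maketitle
\tableofcontents

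\section{Introduction}

Chen, Ferrer, Hungar, Penneys, and Sanford \cite{CFHPS} introduced 3-Hilbert spaces as the local data of unitary 3D TQFTs.
They showed that each one is the 2-category $\Mod^\dag(\cC)$ of unitary modules for an $\mathrm H^*$-multifusion category $\cC$, and that the forgetful functor
$$
3\mathsf{Hilb}\longrightarrow 3\mathsf{Vec}
$$
is fully faithful.
The group $\Gal(\overline\bbQ/\bbQ)$ acts on the target, but it does not preserve the image.
For instance, it exchanges the Fibonacci and Yang--Lee categories.

Positivity is what makes 3-Hilbert spaces manageable: only finitely many unitary fusion categories have dimension below a given bound.
It is not known how much of this survives Galois conjugation, and two long-standing questions turn on this point \cite{ENO,Ost19}.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:Discrete} Do the global dimensions of spherical fusion categories form a discrete set?
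\item\label{Q:Rank} Are there only finitely many fusion categories of each rank?
\end{enumerate}
In both cases, the difficulty is to rule out an algebraic integer attached to the category which is small in one embedding and very large in another.
Question \ref{Q:Rank} has a positive answer for modular categories \cite{BNRW}, now with explicit bounds \cite{Li}.
For \ref{Q:Discrete}, finiteness is known when the norm of the dimension is fixed \cite{Sch21}, and the set of dimensions is known to have no limit point below $\sqrt5$ \cite{Ost19,Sch26}.

In this article, we control the Galois conjugates of the dimension by a 3-manifold invariant.
For a connected 3-Hilbert space $\fX$, let $D$ be its dimension and $Z$ its Turaev--Viro invariant, so that $Z(S^3)=1/D$.
When $\fX$ comes from a finite group, $Z(\RP^3)$ is the proportion of elements satisfying $g^2=1$.
Brauer and Fowler \cite{BF} showed that this proportion cannot be large unless there are many real conjugacy classes.
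Our first result uses a categorical form of their count.

\begin{thmalpha}
\label{thm:A}
Let $\fX$ be a connected 3-Hilbert space of dimension $D$.
Every Galois conjugate of $D$ satisfies
$$
\sigma(D)\geq |Z(\RP^3)|^4\cdot D.
$$
Moreover, for every $\varepsilon>0$ there is an $m(\varepsilon)$ such that whenever $|Z(\RP^3)|\geq\varepsilon$, the Drinfeld center of $\fX$ has a weakly integral fusion subcategory of index at most $m(\varepsilon)$.
\end{thmalpha}

We say that a fusion category or 3-Hilbert space is \emph{odd-dimensional} if the norm of its dimension is odd.
In this case $1/Z(\RP^3)$ is itself a Galois conjugate of $D$, and Theorem \ref{thm:A} bounds the whole category.

\begin{thmalpha}
\label{thm:B}
Every odd-dimensional connected 3-Hilbert space satisfies
$$
0<Z(\RP^3)^5\leq Z(S^3).
$$
Hence for each $\varepsilon>0$, only finitely many of them have $Z(\RP^3)\geq\varepsilon$, up to isometric equivalence and rescaling of the spherical weight.
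\end{thmalpha}

There is no hypothesis on the field of definition or the rank.
The exponent $5$ cannot be lowered below $3.97$ (Example \ref{ex:Sharp}).

Our last result needs no unitarity.
The \emph{dimension field} of a spherical fusion category is the field generated by the dimensions of its objects.

\begin{thmalpha}
\label{thm:C}
Let $\cC$ be an odd-dimensional spherical fusion category of dimension $D$.
Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item the dimension field of $\cC$ is quadratic, or
\item $D$ is a quadratic irrational and $\cC$ is Galois conjugate to a unitary fusion category with its positive spherical structure.
\end{enumerate}
Then the conjugate $D'$ of $D$ satisfies $D'\leq D^5$.
For every $M$, there are only finitely many such $\cC$ with $D\leq M$.
\end{thmalpha}

This answers \ref{Q:Discrete}, at every size, for a class which involves infinitely many quadratic fields.
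The class contains the Fibonacci and Haagerup categories, and the spherical Haagerup--Izumi categories of odd cyclic groups \cite{GSY,Hua}.

These results fall short of answering \ref{Q:Discrete} or \ref{Q:Rank} in general.
Theorem \ref{thm:C} says nothing about even dimension or fields of higher degree, and we prove no new case of \ref{Q:Rank}.
We do show in \S\ref{sec:Lens} that the analog of Theorem \ref{thm:A} for all lens spaces $L(c,1)$ would settle \ref{Q:Rank} for unitary fusion categories.
We can prove this analog only for $c\leq 2$.

The proofs are short, and their ingredients have earlier sources.
The indicator formula we use is due to Bantay \cite{Ban} and Ng--Schauenburg \cite{NS07}; it is closely related to the Klein bottle amplitude of \cite{PSS}.
Ostrik used second indicators and traces of conjugates to constrain formal codegrees \cite{Ost15,Ost19}, and Schopieray used norms \cite{Sch21}.
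The expression of higher Gauss sums through Galois conjugation is from \cite{NSW}.
The subcategory $\cY$ in \S\ref{sec:Index} is studied in \cite[\S3]{Li}, and the combination of Loxton's theorem with torsion points on varieties follows \cite{DZ}.
What we add is the comparison of Propositions \ref{prop:Count}, \ref{prop:Rank}, and \ref{prop:Submult}, and its consequences.

\section{Background}

All fusion categories are over $\bbC$.

\subsection{3-Hilbert spaces and their dimensions}
\label{sec:3Hilb}

Let $\fX$ be a connected 3-Hilbert space and $a\in\fX$ a simple object.
Then $\cC:=\End_\fX(a)$ is a unitary fusion category, and $\fX\cong\Mod^\dag(\cC)$ isometrically \cite[Thm.~B and its proof]{CFHPS}.
The spherical weight is determined by one positive scalar, and the unitary structure on $\cC$ is unique \cite{Reu}.
We give $\cC$ its positive spherical structure.

\begin{defn}
The \emph{dimension}, \emph{Drinfeld center}, and \emph{Turaev--Viro invariant} of $\fX$ are those of $\cC$.
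They are Morita invariants, so they do not depend on $a$.
\end{defn}

\begin{rem}
\label{rem:Finite}
Only finitely many fusion rings have Frobenius--Perron dimension below a given bound, and each has finitely many categorifications by Ocneanu rigidity \cite{ENO}.
Thus a bound on $\FPdim(\cC)$ leaves finitely many fusion categories.
In particular, a bound on the dimension leaves finitely many connected 3-Hilbert spaces, up to isometric equivalence and rescaling of the weight.
\end{rem}

\subsection{Modular data of the center}

For this section, $\cC$ is any spherical fusion category and $D=\dim(\cC)$.

\begin{nota}
We write $d_W$ and $\theta_W$ for the dimension and twist of a simple object $W$ of the center $\cZ(\cC)$, and $0$ for the unit object.
Sums over $U,V,W$ run over $\Irr(\cZ(\cC))$.
We let $s$ be the $S$-matrix divided by $D$, so that $s_{0W}=d_W/D$, and we set
$$
\lambda_V(W):=s_{WV}/s_{0V}.
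$$
Finally, $N$ is the order of the twist, and $G:=\Gal(\bbQ(\zeta_N)/\bbQ)$.
\end{nota}

\begin{facts}
We use the following standard results.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z:Modular}
The center is modular of dimension $D^2$, and both of its Gauss sums equal $D$ \cite{Mug1}.
The number $D$ is totally positive, and each $d_W$ is a nonzero totally real algebraic integer \cite{ENO}.
The matrix $s$ is symmetric and unitary, $\overline{s_{VW}}=s_{V^\vee W}$, and
\begin{equation}
\label{eq:STS}
\sum_U s_{0U}\,\theta_U\, s_{UV}=\theta_V^{-1}s_{0V}
\end{equation}
\cite[\S3.1]{BK}.

\item\label{Z:Verlinde}
The $\lambda_V$ are the distinct characters of the Grothendieck ring of $\cZ(\cC)$, and
$$
N_{UU'}^W=\sum_V \frac{s_{UV}\,s_{U'V}\,\overline{s_{WV}}}{s_{0V}}
$$
\cite[\S3.1]{BK}.
In particular, $\lambda_V(W)$ is an algebraic integer with $|\lambda_V(W)|\leq\FPdim(W)$.

\item\label{Z:Galois}
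The entries of $s$ lie in $\bbQ(\zeta_N)$ \cite{NS10}.
Each $\sigma\in G$ determines a permutation $V\mapsto\sigma V$ and signs $\epsilon_\sigma(V)$ such that
$$
\sigma(s_{VW})=\epsilon_\sigma(V)\,s_{\sigma V,W}
\qquad\text{and}\qquad
\theta_{\sigma V}=\sigma^2(\theta_V)
$$
\cite[Thm.~II]{DLN}.

\item\label{Z:Indicator}
The second Frobenius--Schur indicator $\nu_2(W)$ is $\pm1$ if $W$ is self-dual and $0$ otherwise, and
$$
\nu_2(W)=\sum_{U,U'}N_{UU'}^W\,s_{0U}\,s_{0U'}\,\theta_U^2\,\theta_{U'}^{-2}
$$
\cite[Thm.~7.5]{NS07}.

\item\label{Z:Cauchy}
The norm of $D$ is odd if and only if $N$ is odd \cite[Thm.~3.9]{BNRW}.

\item\label{Z:Lens}
The Turaev--Viro invariant of $\cC$ is the Reshetikhin--Turaev invariant of $\cZ(\cC)$ \cite{TV}.
Thus, with a suitable orientation,
$$
Z(L(c,1))=\sum_W s_{0W}^2\,\theta_W^{c}
\qquad(c\geq1).
$$
Here $L(1,1)=S^3$ and $L(2,1)=\RP^3$.
\end{enumerate}
\end{facts}

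We write $Y_\sigma:=\sigma 0$ for the Galois conjugates of the unit.
By \ref{Z:Galois},
\begin{equation}
\label{eq:Y}
s_{0,Y_\sigma}=\pm\frac1{\sigma(D)},
\qquad
\lambda_V(Y_\sigma)=\pm\frac{\sigma(s_{0V})}{s_{0V}},
\qquad
\lambda_{Y_\sigma}(W)=\sigma(d_W).
\end{equation}
The character $\lambda_{Y_\sigma}$ is real, so it equals $\lambda_{Y_\sigma^\vee}$.
Hence $Y_\sigma$ is self-dual.

\begin{lem}
\label{lem:Field}
If $\cC$ is unitary, then $d_{Y_\sigma}=D/\sigma(D)$ for all $\sigma\in G$, and $s_{0V}^2\in\bbQ(D)$ for all $V$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:Y}, as dimensions are positive.
If $\sigma$ fixes $D$, then $Y_\sigma$ is self-dual of dimension $1$, so $Y_\sigma\otimes Y_\sigma$ is the unit.
Thus $\lambda_V(Y_\sigma)^2=1$, and $\sigma$ fixes $s_{0V}^2$ by \eqref{eq:Y}.
\end{proof}

\subsection{Cyclotomic units of bounded size}

For $R\geq1$, let $\mathcal U_R$ be the set of real units $u$ in cyclotomic fields such that all conjugates of $u$ and of $u^{-1}$ have absolute value at most $R$.

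\begin{lem}
\label{lem:Units}
The set $\mathcal U_R$ is finite.
\end{lem}
\begin{proof}
By Loxton's theorem \cite{Lox}, there is a $b=b(R)$ such that every cyclotomic integer whose conjugates are bounded by $R$ is a sum of at most $b$ roots of unity.
So each $u\in\mathcal U_R$ equals $x_1+\dots+x_k$ for some torsion point $(x,y)$ on one of the finitely many varieties
$$
(x_1+\dots+x_k)(y_1+\dots+y_l)=1
\quad\text{in }(\bbC^\times)^{k+l},
\qquad 1\leq k,l\leq b.
$$
By Laurent's theorem \cite{Lau}, the torsion points of a subvariety of a torus lie in finitely many torsion translates $\zeta T$ of subtori, each contained in the subvariety.
On such a translate, $x_1+\dots+x_k$ is an invertible element of the Laurent polynomial ring $\bbC[T]$.
It is therefore a constant times a character of $T$, and its absolute value is constant on torsion points.
Hence $|u|$ takes only finitely many values, and $u$ is real.
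\end{proof}

\section{Counting self-dual objects}

In this section, $\cC$ is any spherical fusion category.
We compute the number $\sd(\cC)$ of self-dual simple objects of $\cZ(\cC)$ from the modular data, and we bound it above by the norm of $D$.

\begin{nota}
We set
$$
p_V:=\sum_U s_{0U}\,\theta_U^2\,s_{UV}
\qquad\text{and}\qquad
\Gamma:=\Big(\prod_{\sigma\in G}\sigma(D)\Big)^{1/|G|}.
$$
Thus $p_0=Z(\RP^3)$ by \ref{Z:Lens}, and $\Gamma$ is the geometric mean of the conjugates of $D$.
\end{nota}

\begin{prop}
\label{prop:Count}
We have
$\displaystyle \sd(\cC)=\sum_V\frac{|p_V|^4}{s_{0V}^2}$.
\end{prop}
\begin{proof}
Dimensions and twists are invariant under duality.
Replacing $U$ by $U^\vee$ therefore gives
$$
\overline{p_V}=\sum_U s_{0U}\,\theta_U^{-2}\,s_{UV}.
$$
Substituting \ref{Z:Verlinde} into \ref{Z:Indicator}, the sums over $U$ and $U'$ separate, and we obtain
$$
\nu_2(W)=\sum_V\overline{s_{WV}}\cdot\frac{|p_V|^2}{s_{0V}}.
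$$
Since $\overline s$ is unitary, the vectors $(\nu_2(W))_W$ and $(|p_V|^2/s_{0V})_V$ have the same norm.
The square of the first norm is $\sd(\cC)$.
\end{proof}

\begin{prop}
\label{prop:Rank}
We have $\sd(\cC)\leq\rank(\cZ(\cC))\leq\Gamma^2$.
\end{prop}
\begin{proof}
Each $d_W$ is a nonzero totally real algebraic integer, so $\prod_{\sigma}\sigma(d_W)^2\geq1$.
By the inequality of arithmetic and geometric means,
$$
\frac1{|G|}\sum_{\sigma\in G}\frac{\sigma(d_W)^2}{\sigma(D)^2}\geq\frac1{\Gamma^2}.
$$
Now sum over $W$.
The left hand sides add up to $1$, because $\sum_W d_W^2=D^2$.
\end{proof}

Keeping only the term $V=0$ in Proposition \ref{prop:Count} gives the following bound.

\begin{cor}
\label{cor:Mean}
Every spherical fusion category satisfies $|Z(\RP^3)|^2\cdot D\leq\Gamma$.
\end{cor}

\section{Galois conjugates of 3-Hilbert spaces}

In this section, $\cC$ is a unitary fusion category, and we prove Theorem \ref{thm:A}.

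\subsection{From the mean to each conjugate}

Corollary \ref{cor:Mean} only bounds an average of the conjugates of $D$.
Positivity lets us pass to individual conjugates, with no loss depending on the degree of $D$.

\begin{prop}
\label{prop:Submult}
For all $\rho,\kappa\in G$, we have $\rho(D)\,\kappa(D)\leq D\cdot(\rho\kappa)(D)$.
Consequently,
$$
\Gamma^2\leq D\cdot\sigma(D)\qquad\forall\,\sigma\in G.
$$
\end{prop}
\begin{proof}
By \eqref{eq:Y} and Lemma \ref{lem:Field},
$$
|\lambda_{Y_\kappa}(Y_\rho)|
=|\kappa(d_{Y_\rho})|
=\frac{\kappa(D)}{(\rho\kappa)(D)}.
$$
By \ref{Z:Verlinde}, this is at most $\FPdim(Y_\rho)=D/\rho(D)$, which proves the first claim.
For the second, set $\kappa=\rho^{-1}\sigma$ and take the geometric mean over $\rho\in G$.
\end{proof}

\subsection{Comparable conjugates force weak integrality}
\label{sec:Index}

Recall that a fusion subcategory $\cE\subseteq\cZ(\cC)$ has \emph{index} $\dim(\cZ(\cC))/\dim(\cE)$.
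It is \emph{weakly integral} if $d_V^2\in\bbZ$ for all simple $V\in\cE$.

\begin{lem}
\label{lem:Ratios}
Suppose $\sigma(D)\geq D/R$ for all $\sigma\in G$.
Then $\sigma(s_{0V})/s_{0V}\in\mathcal U_R$ for all $\sigma$ and $V$.
\end{lem}
\begin{proof}
The number $u=\sigma(s_{0V})/s_{0V}$ is real, and it equals $\pm\lambda_V(Y_\sigma)$ by \eqref{eq:Y}.
It is thus an eigenvalue, up to sign, of the integer matrix of tensoring with $Y_\sigma$.
So it is an algebraic integer whose conjugates are bounded by $\FPdim(Y_\sigma)=D/\sigma(D)\leq R$.
The same holds for
$$
u^{-1}=\sigma\big(\sigma^{-1}(s_{0V})/s_{0V}\big),
$$
which is conjugate to a number of the same form.
\end{proof}

\begin{thm}
\label{thm:Index}
For each $R$ there is an $m$ such that if $\sigma(D)\geq D/R$ for all $\sigma\in G$, then $\cZ(\cC)$ has a weakly integral fusion subcategory of index at most $m$.
\end{thm}
\begin{proof}
Let $n:=|\mathcal U_R|$, which is finite by Lemma \ref{lem:Units}.
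By Lemma \ref{lem:Ratios} with $V=0$, the number $D$ has at most $n$ conjugates.
Choose a set $\Sigma\subseteq G$ of representatives for $\Gal(\bbQ(D)/\bbQ)$ containing the identity, and define
$$
y:=\bigoplus_{\sigma\in\Sigma}Y_\sigma\otimes Y_\sigma.
$$
Then $y$ is self-dual, contains the unit, and has dimension at most $nR^2$.
Let $\cY$ be the fusion subcategory generated by $y$.

\medskip
\noindent\underline{Step 1:} The dimension of $\cY$ is bounded.

Each $\lambda_V(y)$ is a sum of $|\Sigma|\leq n$ squares of elements of $\mathcal U_R$.
So $y$ has at most $k:=n^n$ distinct eigenvalues.
Multiplication by $y$ on the complexified Grothendieck ring is diagonalizable, so every power of $y$ is a linear combination of $1,y,\dots,y^{k-1}$.
As $y$ contains the unit, every simple object of $\cY$ occurs in $y^{\otimes(k-1)}$.
Therefore
$$
\dim(\cY)
=\sum_{U\in\Irr(\cY)}d_U^2
\leq\Big(\sum_{U\in\Irr(\cY)}d_U\Big)^2
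\leq(nR^2)^{2(k-1)}=:m.
$$

\noindent\underline{Step 2:} The M\"uger centralizer $\cY'$ is weakly integral.

If $V\in\cY'$ is simple, then $\lambda_V(U)=d_U$ for all $U\in\cY$.
Taking $U=Y_\sigma\otimes Y_\sigma$ with $\sigma\in\Sigma$ and using \eqref{eq:Y} gives
$$
\frac{\sigma(s_{0V}^2)}{s_{0V}^2}=\frac{D^2}{\sigma(D)^2},
\qquad\text{that is,}\qquad
\sigma(d_V^2)=d_V^2.
$$
By Lemma \ref{lem:Field}, $d_V^2\in\bbQ(D)$.
Hence $d_V^2$ is a rational algebraic integer.

\medskip
Finally, $\dim(\cY)\dim(\cY')=\dim(\cZ(\cC))$ by \cite{Mug2}, so $\cY'$ has index at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\fX\cong\Mod^\dag(\cC)$ as in \S\ref{sec:3Hilb}.
By Proposition \ref{prop:Submult} and Corollary \ref{cor:Mean},
$$
\sigma(D)\geq\frac{\Gamma^2}{D}\geq|Z(\RP^3)|^4\cdot D.
$$
The second statement is Theorem \ref{thm:Index} with $R=\max(1,\varepsilon^{-4})$.
\end{proof}

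\section{Odd dimension}

In \S\ref{sec:Two} and \S\ref{sec:Quadratic}, $\cC$ is an odd-dimensional spherical fusion category, so $N$ is odd by \ref{Z:Cauchy}.
We let $\tau\in G$ be the inverse of the automorphism $\zeta_N\mapsto\zeta_N^2$.

\subsection{The invariant of $\RP^3$ is a Galois conjugate}
\label{sec:Two}

\begin{prop}
\label{prop:Odd}
For every $V$, we have $p_V=\tau(\theta_V^{-1}s_{0V})$.
In particular,
\begin{equation}
\label{eq:OddCount}
Z(\RP^3)=\frac1{\tau(D)}
\qquad\text{and}\qquad
\sd(\cC)=\sum_V\frac{\tau(s_{0V})^4}{s_{0V}^2}.
\end{equation}
\end{prop}
\begin{proof}
Apply $\tau$ to \eqref{eq:STS}.
By \ref{Z:Galois}, the two signs $\epsilon_\tau(U)$ cancel in
$$
\tau(s_{0U})\,\tau(s_{UV})=s_{0,\tau U}\,s_{\tau U,V}.
$$
Since squaring is inverse to $\tau$ on $N$-th roots of unity, we also have
$$
\theta_{\tau U}^2=\tau^2(\theta_U)^2=\tau(\theta_U).
$$
After reindexing the sum by $\tau U$, the left hand side of \eqref{eq:STS} becomes $p_V$.
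Setting $V=0$ gives the first formula in \eqref{eq:OddCount}, and Proposition \ref{prop:Count} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:OddCount} and total positivity of $D$, we have $z:=Z(\RP^3)=1/\tau(D)>0$.
Theorem \ref{thm:A} with $\sigma=\tau$ reads $z^{-1}\geq z^4D$, so $z^5\leq 1/D=Z(S^3)$.
If $z\geq\varepsilon$, then $D\leq\varepsilon^{-5}$, and we conclude by Remark \ref{rem:Finite}.
\end{proof}

\begin{ex}
\label{ex:Sharp}
The Fibonacci category has $D=\frac12(5+\sqrt5)$, of norm $5$, and $\tau(D)=\frac12(5-\sqrt5)$.
Here $\log D/\log\tau(D)>3.97$.
Its Deligne powers show that the exponent $5$ in Theorem \ref{thm:B} cannot be replaced by $3.97$, even at the cost of a multiplicative constant.
The parity hypothesis is also needed, as $\mathsf{Hilb}[(\bbZ/2)^n]$ has $Z(\RP^3)=1$ and $Z(S^3)=2^{-n}$.
\end{ex}

\subsection{Discreteness over quadratic fields}
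\label{sec:Quadratic}

\begin{lem}
\label{lem:Inert}
If $D$ is irrational, then $\tau$ does not fix all of the numbers $s_{0V}^2$.
\end{lem}
\begin{proof}
If it did, then \eqref{eq:OddCount} would give $\sd(\cC)=\sum_V s_{0V}^2=1$.
But if $\sigma(D)\neq D$, then $|s_{0,Y_\sigma}|\neq s_{00}$ by \eqref{eq:Y}.
So $Y_\sigma$ is a self-dual simple object different from the unit.
\end{proof}

\begin{prop}
\label{prop:Quadratic}
Suppose $D$ is a quadratic irrational with conjugate $D'$, and $\tau(D)=D'$.
Then $D'\leq D^5$ and $D\leq (D')^5$.
\end{prop}
\begin{proof}
Here $\Gamma^2=DD'$.
The terms $V=0$ and $V=Y_\tau$ in \eqref{eq:OddCount} are $D^2/(D')^4$ and $(D')^2/D^4$.
By Proposition \ref{prop:Rank}, each is at most $DD'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $D$ is rational, then $D'=D\leq D^5$, since $D$ is a positive integer.
So suppose $D$ is irrational.

We claim that $s_{0V}^2\in\bbQ(D)$ for all $V$.
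In case (i), the dimension field equals $\bbQ(D)$.
It contains each $d_V$, because the forgetful functor $\cZ(\cC)\to\cC$ preserves dimensions.
In case (ii), the claim holds for the unitary conjugate by Lemma \ref{lem:Field}, and it is invariant under Galois conjugation.

By Lemma \ref{lem:Inert}, $\tau$ acts nontrivially on $\bbQ(D)$.
Proposition \ref{prop:Quadratic} now gives $D'\leq D^5$.

In all cases, if $D\leq M$, then Proposition \ref{prop:Rank} gives
$$
\rank(\cZ(\cC))\leq DD'\leq M^6.
$$
There are only finitely many modular categories of each rank \cite[Thm.~3.1]{BNRW}.
Hence $\FPdim(\cC)^2=\FPdim(\cZ(\cC))$ is bounded in terms of $M$, and we conclude by Remark \ref{rem:Finite}.
\end{proof}

\begin{rem}
The proof shows that $2$ is inert in $\bbQ(D)$ whenever $D$ is irrational in Theorem \ref{thm:C}.
Equivalently, the discriminant of $\bbQ(D)$ is congruent to $5$ modulo $8$.
\end{rem}

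\begin{ex}
A spherical Haagerup--Izumi category for $\bbZ/n$ has dimension $n(1+d^2)$, where $d$ is a root of $d^2=nd+1$.
This dimension has norm $n^2(n^2+4)$, so Theorem \ref{thm:C} applies for odd $n$.
The two conjugates of the dimension are asymptotic to $n^3$ and $n$.
\end{ex}

\subsection{Do all lens spaces control Galois conjugates?}
\label{sec:Lens}

We close with the question which we were unable to answer.

\begin{quest}
\label{quest:Lens}
Given $c\geq1$ and $\varepsilon>0$, is there an $R$ such that every unitary fusion category with $|Z(L(c,1))|\geq\varepsilon$ satisfies $\sigma(D)\geq D/R$ for all $\sigma$?
\end{quest}

For $c=1$, the answer is yes because every conjugate of $D$ is at least $1$.
For $c=2$, it is yes by Theorem \ref{thm:A}.
Our argument uses that $\nu_2$ takes only the values $0,\pm1$, which has no analog for higher indicators.

\begin{prop}
If Question \ref{quest:Lens} has a positive answer for all $c<2r$, then there are only finitely many unitary fusion categories of rank $r$.
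\end{prop}
\begin{proof}
Let $\cC$ be unitary of rank $r$.
Each irreducible representation $E$ of its Grothendieck ring has a formal codegree $f_E>0$, which is an algebraic integer, and $D$ is one of these.
By \cite[\S2]{Ost15}, we have $\sum_E\dim(E)/f_E=1$, and there are distinct simple objects $A_E\in\cZ(\cC)$ with $\theta_{A_E}=1$ and $s_{0,A_E}=1/f_E$.
Since $\sum_E\dim(E)^2=r$, the Cauchy--Schwarz inequality gives
$$
\sum_{\theta_W=1}s_{0W}^2\geq\sum_E f_E^{-2}\geq\frac1r.
$$
Set $k:=2r$.
By \ref{Z:Lens},
$$
\frac{k^2}{r}
\leq\sum_W s_{0W}^2\,\big|1+\theta_W+\dots+\theta_W^{k-1}\big|^2
\leq k+k^2\max_{0<c<k}|Z(L(c,1))|.
$$
So $|Z(L(c,1))|\geq 1/(2r)$ for some $c<2r$.
By hypothesis, $\sigma(D)\geq D/R$ for all $\sigma$, where $R$ depends only on $r$.

By Lemma \ref{lem:Ratios}, each $f_E$ has at most $|\mathcal U_R|$ conjugates, all bounded by $Rf_E$.
Thus the $f_E$ lie in a set, depending only on $r$, which has finitely many elements below any bound.
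We finish with Landau's argument.
List the $f_E$ in increasing order.
If an initial segment leaves a remainder $\delta>0$ in the equation $\sum_E\dim(E)/f_E=1$, then the next formal codegree is at most $r/\delta$.
By induction, there are only finitely many possible lists.
Hence $D$ is bounded in terms of $r$, and Remark \ref{rem:Finite} applies.
\end{proof}

\begin{thebibliography}{CFHPS}
\footnotesize

\bibitem[BK01]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Univ. Lecture Ser. 21, Amer. Math. Soc., 2001.

\bibitem[Ban97]{Ban} P. Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B 394 (1997).

\bibitem[BF55]{BF} R. Brauer and K. A. Fowler, \emph{On groups of even order}, Ann. of Math. 62 (1955).

\bibitem[BNRW16]{BNRW} P. Bruillard, S.-H. Ng, E. Rowell, and Z. Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).

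\bibitem[CFHPS24]{CFHPS} Q. Chen, G. Ferrer, B. Hungar, D. Penneys, and S. Sanford, \emph{Manifestly unitary higher Hilbert spaces}, arXiv:2410.05120.

\bibitem[DLN15]{DLN} C. Dong, X. Lin, and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015).

\bibitem[DZ07]{DZ} R. Dvornicich and U. Zannier, \emph{Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J. 139 (2007).

\bibitem[ENO05]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[GSY26]{GSY} T. Gannon, A. Schopieray, and H. Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem[Hua26]{Hua} T.-C. Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.

\bibitem[Lau84]{Lau} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

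\bibitem[Li26]{Li} B. Li, \emph{Dimension bounds for modular fusion categories}, arXiv:2612.33047.

\bibitem[Lox72]{Lox} J. H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. 22 (1972).

\bibitem[M\"ug03a]{Mug1} M. M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra 180 (2003).

\bibitem[M\"ug03b]{Mug2} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).

\bibitem[NS07]{NS07} S.-H. Ng and P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).

\bibitem[NS10]{NS10} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).

\bibitem[NSW19]{NSW} S.-H. Ng, A. Schopieray, and Y. Wang, \emph{Higher Gauss sums of modular categories}, Selecta Math. 25 (2019).

\bibitem[Ost15]{Ost15} V. Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015).

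\bibitem[Ost18]{Ost19} V. Ostrik, \emph{Remarks on global dimensions of fusion categories}, arXiv:1804.08761.

\bibitem[PSS95]{PSS} G. Pradisi, A. Sagnotti, and Ya. S. Stanev, \emph{Planar duality in $SU(2)$ WZW models}, Phys. Lett. B 354 (1995).

\bibitem[Reu23]{Reu} D. Reutter, \emph{Uniqueness of unitary structure for unitarizable fusion categories}, Comm. Math. Phys. 397 (2023).

\bibitem[Sch20]{Sch21} A. Schopieray, \emph{Norm, trace, and formal codegrees of fusion categories}, arXiv:2005.13760.

\bibitem[Sch26]{Sch26} A. Schopieray, \emph{The dimension block of a spherical fusion category}, arXiv:2609.35287.

\bibitem[TV17]{TV} V. Turaev and A. Virelizier, \emph{Monoidal categories and topological field theory}, Progr. Math. 322, Birkh\"auser, 2017.

\end{thebibliography}
\end{document}
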